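# Dirac operators with exponentially decaying entropy: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubkin proved that if the entropy of a half-line Dirac operator is $O(e^{-\delta r})$, then its spectral measure is absolutely continuous and of Szegő class, and its inverse Szegő function and Weyl function continue to $\operatorname{Im}z>-\delta/4$. We give a short elementary proof. The hypothesis forces the Hamiltonian to converge exponentially fast, in the mean, to a constant matrix, and Gronwall's inequality then produces a Jost function. The method also recovers Gubkin's uniqueness theorem for resonances and turns his two-sided Nevai–Totik estimate into an equality.

## 1. Setting and results

Let $p,q\in L^1_{\rm loc}[0,\infty)$ be real, and consider the Dirac equation
$$
Jy'+Qy=zy,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad Q=\begin{pmatrix}-q&p\\p&q\end{pmatrix}.\tag{1}
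$$
Let $N(t,z)$ be the matrix solution with $N(0,z)=I$, and let $\theta,\varphi$ be its columns. Then $N'=(JQ-zJ)N$ and $\det N=1$. The *Hamiltonian* and the *entropy* are
$$
H(t)=N(t,0)^{\mathsf T}N(t,0),\qquad E(r)=\det\int_r^{r+2}H(t)\,dt-4 .
$$
Write $\Omega_\eta=\{\operatorname{Im}z>-\eta\}$ and $\mathbb C_+=\Omega_0$.

We recall the basic facts of Weyl theory [3, 8]. For $z\in\mathbb C_+$, the solutions of (1) in $L^2(0,\infty)$ are exactly the multiples of $\psi=\varphi-m(z)\theta$. Here $m$ is the *Weyl function*, and
$$
m(z)=c_0+\frac1\pi\int_{\mathbb R}\Big(\frac1{x-z}-\frac{x}{1+x^2}\Big)d\sigma(x),\qquad c_0\in\mathbb R,\quad\int_{\mathbb R}\frac{d\sigma(x)}{1+x^2}<\infty,\tag{2}
$$
where $\sigma=w\,dx+\sigma_s$ is the *spectral measure*. One has $m=\lim_{t\to\infty}\varphi_1/\theta_1$. (In [6] this limit is printed with a minus sign. We take the sign that agrees with (2), which affects none of the statements.)

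The measure $\sigma$ is in the *Szegő class* if $\log w\in L^1(dx/(1+x^2))$. In that case the *inverse Szegő function* $\Pi$ is the outer function in $\mathbb C_+$ with $\Pi(i)>0$ and $|\Pi|^{-2}=w$ a.e. on $\mathbb R$.

Our main purpose is to give a simple proof of the following theorem.

**Theorem 1** (Gubkin [6, Theorem 1]). *Suppose that $E(r)=O(e^{-\delta r})$ for some $\delta>0$. Then:*

1. *$\sigma$ is absolutely continuous and belongs to the Szegő class;*
2. *$\Pi$ continues analytically to $\Omega_{\delta/4}$;*
3. *$m$ continues meromorphically to $\Omega_{\delta/4}$.*

*In particular, if the hypothesis holds for every $\delta$, then $\Pi$ is entire and $m$ is meromorphic in $\mathbb C$.*

**Previous work.** The model for this result is the Nevai–Totik theorem on orthogonal polynomials [9]. For exponentially decaying $Q$ such continuations are classical, but Theorem 1 also covers large oscillating potentials such as $p(t)=e^t\sin e^{2t}$, $q=0$. The constant $1/4$ is sharp [6].

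To my knowledge, the only previous proof is the one in [6]; the sequel [7] builds on that paper. That proof uses:

- the Bessonov–Denisov Szegő theorem for canonical systems, with its two-sided entropy estimate [2];
- Bessonov's regularized Krein system, with its differential identities and convergence theorem [1];
- weak convergence of the spectral measures of approximating Hamiltonians;
- Krein's theorem and the dual Krein system [4].

**What is new.** The proof in Section 2 uses none of these. Beyond the facts recalled above, it needs only $2\times2$ linear algebra, Gronwall's inequality and textbook function theory. The key is Lemma 1. Bessonov and Denisov [2] split a Szegő-class Hamiltonian into a slowly varying factor and an oscillating one. Lemma 1 shows directly that, under our hypothesis, the slow factor can be taken constant. After that, the classical construction of a Jost function applies.

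Sections 3 and 4 are not needed for Theorem 1. They apply the method to two other results of [6]. The poles of $m$ are called *resonances*.

**Theorem 2** (Gubkin [6, Theorem 2]). *In the class of potentials with $E(r)=O(e^{-r^\alpha})$ for some $\alpha>1$, the resonances, counted with multiplicity, determine $Q$.*

Let $\Delta_E$ be the supremum of those $\delta>0$ for which $E(r)=O(e^{-\delta r})$. Let $\Delta_\Pi$ be the supremum of those $\eta>0$ for which $\sigma$ is absolutely continuous and of Szegő class, $\Pi$ continues analytically to $\Omega_\eta$, and $\Pi(z-i\eta)/(z+i)\in H^2(\mathbb C_+)$. Here $\sup\emptyset=0$. For $Q\in L^2$, Gubkin [6, Theorem 3] proved that $4\Delta_\Pi\le\Delta_E\le8\Delta_\Pi$. We close this gap under a weaker hypothesis.

**Theorem 3.** *If $\int_0^t\|Q(s)\|\,ds=o(t)$, in particular if $Q\in L^2$, then $\Delta_E=4\Delta_\Pi$.*

Throughout, $\|\cdot\|$ is the operator norm, a prime denotes $\partial/\partial t$, and $v=(1,i)^{\mathsf T}$, so that $Jv=-iv$.

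## 2. Proof of Theorem 1

### Step 1. The Hamiltonian converges

Let $\mathcal P$ be the set of real positive definite $2\times2$ matrices of determinant $1$. It is closed and contains every $H(t)$.

For $A,B\in\mathcal P$ put $d(A,B)=\operatorname{tr}(A^{-1}B)-2$. Let $\lambda\ge1$ and $1/\lambda$ be the eigenvalues of $A^{-1/2}BA^{-1/2}$. Then $d=(\lambda-1)^2/\lambda\ge0$ and $\lambda-1=d+(\lambda-1)/\lambda\le d+\sqrt d$. Hence
$$
\|B-A\|\le\|A\|(\lambda-1)\le\|A\|\Big(d(A,B)+\sqrt{d(A,B)}\Big).\tag{3}
$$
Define $B_n\in\mathcal P$ by $\int_n^{n+2}H\,dt=\sqrt{4+E(n)}\,B_n$. By linearity of the trace,
$$
\int_n^{n+2}d(B_n,H(t))\,dt=2\sqrt{4+E(n)}-4\le E(n)/2.\tag{4}
$$
In particular, $E(n)\ge0$.

**Lemma 1.** *If $\sum_n\sqrt{E(n)}<\infty$, then $B_n$ converges to some $B\in\mathcal P$, and*
$$
\|B_n-B\|+\int_n^{n+1}\|H(t)-B\|\,dt\le C\sum_{k\ge n}\sqrt{E(k)}.
$$

*Proof.* Put $\varepsilon_n=E(n)/2+\sqrt{E(n)}$, so that $\varepsilon_n\le C\sqrt{E(n)}$. By (3), (4) and the Cauchy–Schwarz inequality,
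$$
\int_n^{n+2}\|H(t)-B_n\|\,dt\le\varepsilon_n\|B_n\|.\tag{5}
$$
The intervals for $n$ and $n+1$ share the unit interval $[n+1,n+2]$. The triangle inequality therefore gives
$$
\|B_{n+1}-B_n\|\le\varepsilon_n\|B_n\|+\varepsilon_{n+1}\|B_{n+1}\|.
$$
Thus $(1-\varepsilon_{n+1})\|B_{n+1}\|\le(1+\varepsilon_n)\|B_n\|$. Since $\sum\varepsilon_n<\infty$, the sequence $B_n$ is bounded. The last display now shows that it converges, with $\|B_n-B\|\le C\sum_{k\ge n}\varepsilon_k$. Combine this with (5). ∎

Assume now that $E(r)=O(e^{-\delta r})$, and put
$$
T(t)=N(t,0)B^{-1/2}\in SL_2(\mathbb R),\qquad V=T^{\mathsf T}T-I=B^{-1/2}(H-B)B^{-1/2}.
$$
Lemma 1 gives $\int_n^{n+1}\|V\|\,dt=O(e^{-\delta n/2})$. Therefore
$$
L(\eta):=\int_0^\infty e^{2\eta t}\|V(t)\|\,dt<\infty\qquad(0\le\eta<\delta/4).\tag{6}
$$

### Step 2. The Jost function

Let $X(t,z)=N(t,z)^{-1}T(t)$. Since $T'=JQT$, the potential cancels when we differentiate. Using also $TJT^{\mathsf T}=J$, we get
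$$
X'=zN^{-1}JT=zXJ(I+V).
$$
Equivalently, $X(t)=X(0)e^{ztJ}+z\int_0^tX(s)JV(s)e^{z(t-s)J}ds$. Since $\|e^{ztJ}\|=e^{t|\operatorname{Im}z|}$, Gronwall's inequality gives
$$
\|X(t,z)\|\le\|T(0)\|\,e^{t|\operatorname{Im}z|+L(0)|z|}.
$$
The vector $F(t,z)=e^{izt}X(t,z)v$ is entire in $z$. Because $Jv=-iv$, it satisfies $F'=ze^{izt}XJVv$. Hence, for $\eta\ge0$,
$$
|F'(t,z)|\le C|z|e^{L(0)|z|}\,e^{2\eta t}\|V(t)\|\qquad(\operatorname{Im}z\ge-\eta),\tag{7}
$$
with $C=\sqrt2\,\|T(0)\|$. By (6), as $t\to\infty$, the vector $F(t,z)$ converges locally uniformly in $\Omega_{\delta/4}$ to an analytic function
$$
F(z)=(a(z),b(z))^{\mathsf T}.
$$

### Step 3. A Wronskian inequality

For $y\in\mathbb C^2$ put $W(y)=\operatorname{Im}(\bar y_1y_2)=\frac i2y^*Jy$. This form is invariant under $SL_2(\mathbb R)$, and it satisfies $W(v)=1$ and $2|W(y)|\le|y|^2$. If $y$ solves (1), then
$$
W(y)'=-\operatorname{Im}z\,|y|^2.\tag{8}
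$$
So $e^{2t\operatorname{Im}z}W(y(t))$ is nonincreasing if $\operatorname{Im}z\ge0$, and constant if $z$ is real.

Apply this to $y(t)=N(t,z)F(r,z)$. Here $y(r)=e^{izr}T(r)v$, so $e^{2r\operatorname{Im}z}W(y(r))=1$. Comparing with $t=0$ and letting $r\to\infty$, we obtain
$$
W(F(z))\ge1\quad(\operatorname{Im}z\ge0),\qquad W(F(x))=1\quad(x\in\mathbb R).\tag{9}
$$
In particular, $b$ has no zeros in the closed upper half-plane.

Let $z\in\mathbb C_+$. Since $W(y(r))>0$, formula (8) also gives
$$
\operatorname{Im}z\int_0^s|N(t,z)F(r,z)|^2dt\le W(F(r,z))\qquad(s\le r).
$$
Letting $r\to\infty$ and then $s\to\infty$, we see that $N(\cdot,z)F(z)\in L^2$. Hence $F=b\cdot(-m,1)^{\mathsf T}$ and $W(F)=|b|^2\operatorname{Im}m$.

### Step 4. Conclusion

We have shown that $m=-a/b$ in $\mathbb C_+$, which proves assertion 3. This continuation is analytic near $\mathbb R$, and (9) reads
$$
\operatorname{Im}m\ge|b|^{-2}\ \text{ in }\mathbb C_+,\qquad\operatorname{Im}m=|b|^{-2}\ \text{ on }\mathbb R.
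$$
By Stieltjes inversion in (2), the equality gives $d\sigma=|b(x)|^{-2}dx$.

The inequality says that $|1/b|^2$ has a harmonic majorant in $\mathbb C_+$. In other words, $1/b$ becomes an $H^2$ function when transplanted to the unit disc. A nonzero $H^2$ function has integrable logarithm on the boundary and is the product of an inner and an outer function [5, Chapter II]. Thus $\log|b|\in L^1(dx/(1+x^2))$, which completes the proof of assertion 1.

The outer factor of $1/b$ is $1/\Pi$, so $\Pi/b$ is inner. Hence $\log|b|-\log|\Pi|$ is a nonnegative harmonic function in $\mathbb C_+$. It tends to $0$ at every real point, because $\log|\Pi|$ is the Poisson integral of the continuous function $\log|b|$. By the Herglotz representation, it equals $\tau\operatorname{Im}z$ for some $\tau\ge0$. Therefore
$$
\Pi(z)=c\,e^{i\tau z}b(z),\qquad|c|=1,\tag{10}
$$
which proves assertion 2. **This completes the proof of Theorem 1.** ∎

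## 3. Proof of Theorem 2

We use two standard facts, valid for all locally integrable $Q$ of the form (1): $m(iy)\to i$ as $y\to+\infty$, and $m$ determines $Q$ almost everywhere [3, Section 3 and Theorem 1.2].

Let $E(r)=O(e^{-r^\alpha})$. Lemma 1 gives $\int_n^{n+1}\|V\|\,dt=O(e^{-n^\alpha/2})$, so $L(\eta)\le C\exp(C\eta^{\alpha/(\alpha-1)})$. Integrating (7) with $\eta=|z|$ shows that the entire function $b$ has finite order.

The equality in (9) continues to $\mathbb C$ as
$$
\overline{a(\bar z)}\,b(z)-a(z)\,\overline{b(\bar z)}=2i.
$$
So $a$ and $b$ have no common zeros. The resonances are therefore exactly the zeros of $b$, with multiplicity.

Suppose that $\tilde Q$ is in the same class and has the same resonances. By Hadamard's theorem, $\tilde b=e^Pb$ for a polynomial $P$. By the Szegő condition, the real polynomial $\operatorname{Re}P(x)=\log|\tilde b(x)|-\log|b(x)|$ lies in $L^1(dx/(1+x^2))$, so it is constant. Thus $\tilde\sigma=c_1\sigma$, and (2) gives $\tilde m=c_1m+c_2$ with $c_1,c_2$ real. Letting $z\to i\infty$ yields $c_1=1$ and $c_2=0$. Hence $\tilde Q=Q$ a.e. ∎

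## 4. Proof of Theorem 3

Put $\rho=p+iq$ and $R(t)=\int_0^t|\rho|\,ds$. Since $|\rho|=\|Q\|$, the hypothesis is $R(t)=o(t)$. In the coordinates $y^\pm=y_1\pm iy_2$, equation (1) becomes
$$
(y^+)'=-izy^+-\rho y^-,\qquad(y^-)'=izy^--\bar\rho y^+.\tag{11}
$$
Gronwall's inequality gives
$$
\|N(t,z)^{\pm1}\|\le e^{t|\operatorname{Im}z|+R(t)}.\tag{12}
$$
We also have $|y^\pm|^2=|y|^2\mp2W(y)$. In particular,
$$
|(Av)^+|^2=\operatorname{tr}(A^{\mathsf T}A)-2\qquad(A\in SL_2(\mathbb R)).\tag{13}
$$

**Lemma 2.** *If $\int_n^{n+1}|\kappa|^2dt=O(e^{-\delta n})$ and $0<4\eta<\delta$, then the function*
$$
\hat\kappa(z)=\int_0^\infty\kappa(t)e^{izt}\theta^-(t,z)\,dt
$$
*belongs to the Hardy space $H^2(\Omega_\eta)$.*

*Proof.* By (11), $\theta^-(t)=e^{izt}-\int_0^te^{iz(t-s)}\bar\rho(s)\theta^+(s)\,ds$. Hence
$$
\hat\kappa(z)=k_0(z)-\int_0^\infty\bar\rho(s)e^{izs}\theta^+(s,z)k_s(z)\,ds,\qquad k_s(z)=\int_0^\infty\kappa(s+u)e^{2izu}du.
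$$
By Plancherel's theorem, $\|k_s\|_{H^2(\Omega_\eta)}\le Ce^{-\delta s/2}$. By (12), $|e^{izs}\theta^+|\le\sqrt2\,e^{2\eta s+R(s)}$ in $\Omega_\eta$. Since $R(s)=o(s)$, integration by parts gives
$$
\int_0^\infty R'(s)e^{R(s)}e^{-(\delta/2-2\eta)s}ds<\infty.
$$
Minkowski's inequality now proves the claim. The change in the order of integration is justified in the same way, because $\int_0^\infty|\kappa(s+u)|e^{2\eta u}du\le Ce^{-\delta s/2}$. ∎

### The inequality $\Delta_E\le4\Delta_\Pi$

Let $0<4\eta<\delta<\Delta_E$. In the notation of Section 2, put $\kappa=(Tv)^+$. By (13), $|\kappa|^2=d(B,H)$. By Lemma 1,
$$
d(B,B_n)\le\|B^{-1}\|^2\|B_n-B\|^2=O(e^{-\delta n}).
$$
Therefore
$$
\int_n^{n+2}|\kappa|^2dt=\sqrt{4+E(n)}\,\big(2+d(B,B_n)\big)-4=O(e^{-\delta n}).
$$
Next,
$$
F'=ze^{izt}N^{-1}(J+iI)Tv=z\kappa e^{izt}N^{-1}(i,1)^{\mathsf T}.
$$
The second component of $N^{-1}(i,1)^{\mathsf T}$ is $\theta^-$, and $F(0,z)$ does not depend on $z$. Integrating in $t$, we get
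$$
b(z)=b(0)+z\hat\kappa(z).
$$
Lemma 2 and (10) show that $\Pi(z-i\eta)/(z+i)\in H^2(\mathbb C_+)$. Together with Theorem 1, this gives $\Delta_\Pi\ge\eta$, as required.

### The inequality $\Delta_E\ge4\Delta_\Pi$

We use a continuous version of the orthogonality argument familiar from the Nevai–Totik theorem; see [10, Section 7.1].

Let $0<\eta<\Delta_\Pi$. Define $m$ in the lower half-plane by (2), so that $\psi(t,\bar z)=\overline{\psi(t,z)}$. Fix $r\ge0$ and $f\in C_c^1(r,r+2)$ with $\|f\|_{L^2}=1$. For nonreal $z$ put
$$
g(t,z)=e^{-izt}\psi(t,z),\qquad\Phi(z)=\int f(t)g^+(t,z)\,dt.
$$
We show that $\Phi$ is small on the line $\mathbb R-i\eta$, and then transfer this bound to $z=0$.

**(a) Bounds in the upper half-plane.** Let $\operatorname{Im}z\ge\epsilon>0$. By (8),
$$
W(\psi(t))=\operatorname{Im}z\int_t^\infty|\psi|^2ds\ge0,
$$
so $|g^+|\le|g^-|$. Taking $t=0$ and using (12) on $[0,1]$, we get
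$$
\operatorname{Im}m\ge\tfrac12(1-e^{-2\epsilon})e^{-2R(1)}(1+|m|^2).
$$
Hence $|m|\le C_\epsilon$. By (11), $(g^-)'=-\bar\rho g^+$, so Gronwall's inequality gives
$$
|g^+(t,z)|\le|g^-(t,z)|\le C_\epsilon e^{R(t)}\qquad(\operatorname{Im}z\ge\epsilon).\tag{14}
$$
Also $(g^+)'=-2izg^+-\rho g^-$. It follows that $2iz\Phi=\int(f'g^+-f\rho g^-)\,dt$ is bounded in $\operatorname{Im}z\ge\epsilon$. Consequently $\Pi\Phi\in H^2(\{\operatorname{Im}z>\epsilon\})$.

**(b) The bound on $\mathbb R-i\eta$.** On this line,
$$
g^+(t,z)=e^{-2izt}\,\overline{g^-(t,\bar z)}=e^{-2izt}\Big(\overline{g^-(0,\bar z)}-\int_0^t\rho(s)\overline{g^+(s,\bar z)}\,ds\Big).
$$
For each $s\ge0$, the function $\int_s^\infty f(t)e^{-2izt}dt$ has norm at most $\sqrt\pi\,e^{-2\eta r}$ in $L^2(\mathbb R-i\eta)$. It vanishes for $s\ge r+2$. So (14) and Minkowski's inequality give
$$
\|\Phi\|_{L^2(\mathbb R-i\eta)}\le Ce^{R(r+2)-2\eta r},\tag{15}
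$$
with $C$ independent of $r$ and $f$.

**(c) A Cauchy formula.** Let $\lambda\in\mathbb C_+$ and $K(z)=\Pi(z)/(z-\lambda)$. We claim that
$$
\Pi(\lambda)\Phi(\lambda)=\frac1{2\pi i}\int_{\mathbb R-i\eta}K(z)\Phi(z)\,dz.\tag{16}
$$
By (a), this holds with the line $\mathbb R+i\epsilon$ in place of $\mathbb R-i\eta$, where $0<\epsilon<\operatorname{Im}\lambda$. It remains to move the line.

Write $\Phi=\Phi_\varphi-m\Phi_\theta$, where $\Phi_y=\int fe^{-izt}y^+dt$. The functions $K$, $\Phi_\varphi$ and $\Phi_\theta$ are analytic and bounded in the strip $-\eta\le\operatorname{Im}z\le\epsilon$. For $\nu>0$, formula (2), Fubini's theorem and the residue theorem give
$$
\Big(\int_{\mathbb R-i\eta}-\int_{\mathbb R+i\epsilon}\Big)e^{-\nu z^2}K\Phi\,dz
=2i\int_{\mathbb R}e^{-\nu x^2}K\Phi_\theta\,d\sigma
=2i\int_{\mathbb R}\frac{e^{-\nu x^2}\Phi_\theta(x)}{(x-\lambda)\overline{\Pi(x)}}\,dx.
$$
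On $\mathbb R$ we have $\overline{\Phi_\theta}=\hat\kappa$ with $\kappa=\bar f$, and this function lies in $H^2(\mathbb C_+)$ by Lemma 2. So does $1/((z-\bar\lambda)\Pi)$, which is outer and has square integrable boundary values. Their product lies in $H^1(\mathbb C_+)$, so its integral over $\mathbb R$ is zero.

The right side therefore tends to $0$ as $\nu\to0$. Since $K\Phi$ is integrable on both lines, (16) follows.

**(d) Letting $\lambda\to0$.** The density $w=|\Pi|^{-2}$ is locally integrable, so $\Pi$ has no real zeros and $w$ is real analytic. By (2), $m$ has a limit $m(0)$ from $\mathbb C_+$, with $\operatorname{Im}m(0)=|\Pi(0)|^{-2}$.

The vector $u=\Pi(0)(-m(0),1)^{\mathsf T}$ therefore satisfies $W(u)=1$. So $u=Av$, where $A=(\operatorname{Re}u,\operatorname{Im}u)\in SL_2(\mathbb R)$. Letting $\lambda\to0$ in (16) and using (15), we obtain
$$
\Big|\int f(t)\,(N(t,0)Av)^+dt\Big|\le Ce^{R(r+2)-2\eta r}.
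$$
Take the supremum over $f$, and apply (13) and the inequality $2\sqrt{\det S}\le\operatorname{tr}S$ for positive matrices $S$. This gives
$$
2\sqrt{4+E(r)}-4\le\int_r^{r+2}\big(\operatorname{tr}(A^{\mathsf T}HA)-2\big)dt\le Ce^{2R(r+2)-4\eta r}.
$$
The computation (4) applies at any real $r\ge0$, so $E(r)\ge0$. Since $R(r)=o(r)$, we conclude that $\Delta_E\ge4\eta$. This proves Theorem 3. ∎
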